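# A short proof of the existence of fat-tailed self-similar profiles for Smoluchowski's coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer and Velázquez proved that Smoluchowski's equation has a continuous self-similar profile decaying like $x^{-1-\rho}$ for every $\rho\in(\gamma,1)$, when the kernel is continuous, homogeneous of degree $\gamma\in[0,1)$ and bounded by $C(x^\gamma+y^\gamma)$. We give a short, self-contained proof that uses only the stationary equation. The unknown is the logarithmic derivative of the normalized cumulative mass. In this variable the coagulation term obeys a sublinear bound. One application of the Schauder–Tychonoff theorem then gives existence, continuity, positivity and the pointwise tail behaviour together.

## 1. Introduction

### 1.1. The problem

Smoluchowski's coagulation equation is

$$
\partial_t f(\xi,t)=\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)\,d\eta-f(\xi,t)\int_0^\infty K(\xi,\eta)f(\eta,t)\,d\eta .
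$$

Let $K$ be symmetric and homogeneous of degree $\gamma\in[0,1)$. Fix $\rho\in(\gamma,1)$ and put $\beta=1/(\rho-\gamma)$. For a self-similar solution $f(\xi,t)=t^{-1-(1+\gamma)\beta}g(\xi/t^\beta)$, the mass density $h(x)=xg(x)$ satisfies

$$
\partial_x I[h]=\beta\big(\partial_x(xh)+(\rho-1)h\big). \tag{1}
$$

Here $I[h](x)$ is the flux of mass across the size $x$:

$$
I[h](x)=\iint_{D_x}\frac{K(y,z)}{z}\,h(y)h(z)\,dy\,dz,
\qquad D_x=\{(y,z)\in(0,\infty)^2:\ x-z<y<x\}.
$$

As in [7, §4.1], a function $h\ge0$ is a *weak solution* of (1) if $h$ and $I[h]$ belong to $L^1_{\rm loc}([0,\infty))$ and

$$
\int_0^\infty\psi'\,I[h]\,dx=\beta\int_0^\infty\big(x\psi'+(1-\rho)\psi\big)h\,dx
\qquad\text{for all }\psi\in C^1_c([0,\infty)). \tag{2}
$$

The test functions need not vanish at the origin.

**Theorem A** (Niethammer–Velázquez [7, Theorem 1.1]). *Let $K:(0,\infty)^2\to[0,\infty)$ be continuous, symmetric and homogeneous of degree $\gamma\in[0,1)$, with $K(y,z)\le C(y^\gamma+z^\gamma)$. For every $\rho\in(\gamma,1)$, equation (1) has a nonnegative weak solution $h$ that is continuous on $(0,\infty)$ and satisfies $h(x)\sim(1-\rho)x^{-\rho}$ as $x\to\infty$.*

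### 1.2. Previous work

Menon and Pego [4] obtained fat-tailed profiles for the solvable kernels by Laplace transform. Niethammer and Velázquez treated the diagonal kernel in [6] and then proved Theorem A in [7].

The proof in [7] finds the profile as a stationary point of an evolution, as had been done for profiles of finite mass in [2, 3]. It has five stages.

1. Regularize the kernel and solve the time-dependent equation in a space of measures.
2. Prove weak continuity of the semigroup by means of an adjoint equation.
3. Show that upper and lower bounds on $\int_0^x h$ are invariant. The lower bound uses a backward dual problem, a subsolution computed by Laplace transform, and a comparison argument.
4. Apply a fixed point theorem for semigroups and remove the regularization.
5. Show by an $L^p$ bootstrap that the resulting measure has a continuous density, and then derive the pointwise tail.

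Niethammer, Throm and Velázquez [5] extended this method to singular kernels. Throm [9] proved continuity and the tail asymptotics for any given profile, under a moment condition and a local lower bound on $K$; that paper does not construct profiles. I know of no proof of Theorem A in its full generality other than by the method of [7].

### 1.3. What is new

The contribution of this paper is a proof that needs none of these five stages. It gives the following slightly stronger statement.

**Theorem B.** *Let $0\le\gamma<\rho<1$ and $\beta,\kappa>0$. Let $K$ be a measurable function on $(0,\infty)^2$ with*

$$
0\le K(y,z)\le\kappa\max(1,y,z)^\gamma. \tag{3}
$$

*Then there is a continuous function $h:(0,\infty)\to(0,\infty)$ such that, for every $x>0$,*

$$
\int_0^x h\le x^{1-\rho}
\qquad\text{and}\qquad
xh(x)=(1-\rho)\int_0^x h+\frac1\beta I[h](x). \tag{4}
$$

*It is a weak solution of (1), and*

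$$
h(x)=(1-\rho)x^{-\rho}\big(1+O(x^{-(\rho-\gamma)})\big)\qquad\text{as }x\to\infty. \tag{5}
$$

Theorem A follows on taking $\kappa=2C$. Theorem B does not require $K$ to be continuous, symmetric or homogeneous.

The idea is to write $M(x)=\int_0^xh$ and solve for

$$
p=\frac{xM'}{M}-(1-\rho).
$$

For $\beta=1$, the equation in (4) reads $p=I[h]/M$. This choice has two advantages.

- Every $p\ge0$ that decays like a power gives a positive $h$ with exactly the required tail. No lower bound has to be propagated.
- Although $I$ is quadratic in $h$, the quotient $I[h]/M$ is controlled by the $\rho$-th power of a local bound for $p$. Since $\rho<1$, an invariant set can be written down directly.

Several ingredients are known. The integrated equation in (4) appears in [7, 9]. The monotonicity of $x^{\rho-1}M(x)$ for solutions, which is the inequality $p\ge0$, was used for the diagonal kernel in [6]. Formula (6) below is a case of Karamata's representation of a regularly varying function [1, §1.3]. Estimate (8) is a version of the dyadic tail estimate in [7]. The new points are the use of $p$ as the fixed point variable and the sublinear bound (9).

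Apart from the theorems of Tonelli and Arzelà–Ascoli and dominated convergence, we use one result.

**Schauder–Tychonoff theorem.** *Let $S$ be a nonempty closed convex subset of a Fréchet space. Every continuous map $T:S\to S$ with relatively compact image has a fixed point.*

This is [8, Theorem 5.28] applied to the closed convex hull of $T(S)$, which is compact by [8, Theorem 3.20].

## 2. Proof of Theorem B

Replacing $K$ by $K/\beta$ and $\kappa$ by $\kappa/\beta$, we may assume that $\beta=1$. Put $a=\rho-\gamma>0$.

### Step 1. The change of unknown

Let $p:(0,\infty)\to[0,\infty)$ be continuous with $\int_1^\infty p(s)\,ds/s<\infty$. Define

$$
M_p(x)=x^{1-\rho}\exp\Big(-\int_x^\infty p(s)\,\frac{ds}{s}\Big), \tag{6}
$$

$$
h_p(x)=M_p'(x)=\big(1-\rho+p(x)\big)\frac{M_p(x)}{x},
\qquad
Tp(x)=\frac{I[h_p](x)}{M_p(x)}. \tag{7}
$$

The function $h_p$ is continuous and positive, and $0<M_p(x)\le x^{1-\rho}$. In particular $M_p(0+)=0$, so $M_p(x)=\int_0^xh_p$. If $Tp=p$, then (7) shows that $h_p$ satisfies (4). We therefore look for a fixed point of $T$.

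For $\ell>0$ we have $\max(z,\ell)^{\gamma-1}=(1-\gamma)\int_{\max(z,\ell)}^\infty s^{\gamma-2}\,ds$. Tonelli's theorem gives

$$
\int_0^\infty\max(z,\ell)^{\gamma-1}h_p(z)\,dz
=(1-\gamma)\int_\ell^\infty s^{\gamma-2}M_p(s)\,ds
\le\frac{\ell^{-a}}{a}. \tag{8}
$$

### Step 2. The sublinear bound

**Lemma 1.** *Let $p$ be as in Step 1, and let $x>0$ and $q\ge1$. If $p\le q$ on $[x/2,x]$, then*

$$
Tp(x)\le\frac{4\kappa}{a}\,\max(1,x)^\gamma\Big(\frac qx\Big)^{\rho}. \tag{9}
$$

*Proof.* Put $\ell=x/(4q)$ and $L=\max(1,x)$. Since $M_p$ is increasing and $1-\rho+p\le2q$ on $[x/2,x]$, formula (7) gives $h_p\le M_p(x)/\ell$ on that interval. Hence

$$
\frac1z\int_{(x-z)_+}^x h_p(y)\,dy\le\frac{M_p(x)}{\max(z,\ell)}\qquad\text{for all }z>0.
$$

Indeed, for $z\le\ell$ the range of integration lies in $[x/2,x]$, and for $z>\ell$ the integral is at most $M_p(x)$.

Since $L\ge\ell$, on $D_x$ we also have

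$$
K(y,z)\le\kappa\max(z,L)^\gamma\le\kappa\,(L/\ell)^\gamma\max(z,\ell)^\gamma .
$$

Integrating first in $y$ and then using (8), we obtain

$$
Tp(x)\le\kappa\Big(\frac L\ell\Big)^\gamma\int_0^\infty\max(z,\ell)^{\gamma-1}h_p(z)\,dz
\le\frac\kappa a\,L^\gamma\ell^{-\rho}.
$$

This implies (9), because $4^\rho\le4$. ∎

### Step 3. An invariant bound

Put $m=\rho/(1-\rho)$, so that $\rho+m\rho=m$. Choose $R\ge1$ with $R^a\ge2^{2+m\rho}\kappa/a$, and define

$$
B(x)=\begin{cases}(R/x)^m,&0<x\le R,\\ (R/x)^a,&x\ge R,\end{cases}
\qquad
S=\{p\in C(0,\infty):\ 0\le p\le B\}.
$$

We give $C(0,\infty)$ the topology of locally uniform convergence. It is a Fréchet space, and $S$ is nonempty, closed and convex. Step 1 applies to every $p\in S$.

Let $p\in S$ and $x>0$. Lemma 1 applies with $q=2^m\max(1,R/x)^m$. By the choice of $R$, it gives

$$
Tp(x)\le R^a\max(1,x)^\gamma\,x^{-\rho}\max(1,R/x)^{m\rho}.
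$$

For $x\ge R$ the right side equals $(R/x)^a$. For $x\le R$ we have $\max(1,x)\le R$, so the right side is at most $(R/x)^{\rho+m\rho}=(R/x)^m$. Thus

$$
0\le Tp\le B\qquad\text{for all }p\in S. \tag{10}
$$

### Step 4. Continuity and compactness

**Lemma 2.** *The family $\{Tp:p\in S\}$ is equicontinuous on compact subsets of $(0,\infty)$. If $p_n\to p$ in $S$, then $Tp_n\to Tp$ locally uniformly.*

*Proof.* Fix an interval $J=[2\delta,N]$ with $0<2\delta<1<N$, and put

$$
H(x)=(1+B(x))\,x^{-\rho},\qquad G(z)=\kappa\max(N,z)^\gamma\,\frac{H(z)}{z}.
$$

The function $H$ is decreasing, and $h_p\le H$ for all $p\in S$ by (7). For $x\in J$ and $(y,z)\in D_x$ we have $K(y,z)h_p(z)/z\le G(z)$. Since $G(z)=O(z^{-1-a})$ at infinity, $G$ is integrable on $[\varepsilon,\infty)$ for every $\varepsilon>0$.

*Small sizes contribute little.* For $0<\varepsilon<\delta$, let $I_\varepsilon[h](x)$ be the integral defining $I[h](x)$, restricted to $y,z\ge\varepsilon$. Let $x\in J$ and $p\in S$.

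- Where $y<\varepsilon$ in $D_x$, we have $z>\delta$. This region contributes at most $M_p(\varepsilon)\int_\delta^\infty G$ to $I[h_p](x)$.
- Where $z<\varepsilon$, the variable $y$ ranges over an interval of length $z$ inside $[\delta,N]$. This region contributes at most $\kappa N^\gamma H(\delta)M_p(\varepsilon)$.

Hence there is a constant $C_J$, independent of $p$ and $\varepsilon$, such that

$$
0\le I[h_p]-I_\varepsilon[h_p]\le C_J\,\varepsilon^{1-\rho}\qquad\text{on }J. \tag{11}
$$

The integrand of $I_\varepsilon[h_p](x)$ is at most $H(\varepsilon)G(z)$. This bound does not depend on $p$ and is integrable on $[\varepsilon,N]\times[\varepsilon,\infty)$.

*Equicontinuity.* Let $x,x'\in J$. For each $z$, the intervals $(x-z,x)$ and $(x'-z,x')$ have a symmetric difference of measure at most $2|x-x'|$. Together with (11), this gives

$$
|I[h_p](x)-I[h_p](x')|\le C_J\,\varepsilon^{1-\rho}+2|x-x'|\,H(\varepsilon)\int_\varepsilon^\infty G .
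$$

As $\varepsilon$ is arbitrary, the functions $I[h_p]$ are equicontinuous on $J$. They are uniformly bounded there by (10).

On $J$ we also have $M_p\ge M_B(2\delta)>0$ and $0<M_p'\le H(\delta)$. So the functions $1/M_p$ are uniformly bounded and uniformly Lipschitz on $J$. The products $Tp=I[h_p]\cdot(1/M_p)$ are therefore equicontinuous on $J$.

*Continuity in $p$.* Let $p_n\to p$ in $S$. Dominated convergence in (6), with majorant $B(s)/s$, gives $M_{p_n}\to M_p$ pointwise. By (7), $h_{p_n}\to h_p$ pointwise. Dominated convergence with majorant $H(\varepsilon)G(z)$ then gives $I_\varepsilon[h_{p_n}](x)\to I_\varepsilon[h_p](x)$ for each $x\in J$.

Letting $\varepsilon\to0$ and using (11), we get $I[h_{p_n}](x)\to I[h_p](x)$. Thus $Tp_n\to Tp$ pointwise on $J$. By equicontinuity the convergence is uniform on $J$. ∎

### Step 5. Conclusion

By (10) and Lemma 2, $T$ maps $S$ continuously into itself. Its image is relatively compact by the Arzelà–Ascoli theorem. The Schauder–Tychonoff theorem gives $p\in S$ with $Tp=p$. By Step 1, the function $h=h_p$ is positive and continuous and satisfies (4).

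For $x\ge R$ we have $0\le p(x)\le(R/x)^a$ and $0\le\int_x^\infty p(s)\,ds/s\le a^{-1}(R/x)^a$. Therefore

$$
x^\rho h(x)=\big(1-\rho+p(x)\big)\exp\Big(-\int_x^\infty p(s)\,\frac{ds}{s}\Big)=1-\rho+O(x^{-a}),
$$

which is (5).

Finally, (4) gives $h\in L^1_{\rm loc}([0,\infty))$ and $0\le I[h]\le xh$, so $I[h]\in L^1_{\rm loc}([0,\infty))$ too. Let $\psi\in C_c^1([0,\infty))$. Since $M_p(0+)=0$, integration by parts gives $\int_0^\infty\psi'M_p=-\int_0^\infty\psi h$. Multiplying the equation in (4) by $\psi'$ and integrating, we find

$$
\int_0^\infty\psi' I[h]\,dx
=\int_0^\infty\psi'\big(xh-(1-\rho)M_p\big)\,dx
=\int_0^\infty\big(x\psi'+(1-\rho)\psi\big)h\,dx .
$$

This is (2). Theorem B, and with it Theorem A, is proved. ∎

## 3. A remark on singular kernels

The construction in [5] concerns kernels comparable to $y^{-\alpha}z^b+y^bz^{-\alpha}$, with $\alpha>0$ and $b<1$. The first of its two parts uses the dynamical method to produce a solution for the shifted kernel $K(y+\varepsilon,z+\varepsilon)$; this is Proposition 2.1 there.

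The shifted kernel satisfies (3) with $\gamma=\max(b,0)$ and a constant $\kappa$ depending on $\varepsilon$. So that proposition is also a special case of Theorem B. The second part of [5], the limit $\varepsilon\to0$, is not treated here.

## References

Section and statement numbers for [5] and [7] refer to the arXiv versions.

[1] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[2] M. Escobedo, S. Mischler and M. Rodriguez Ricard, On self-similarity and stationary problem for fragmentation and coagulation models, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 22 (2005), 99–125.

[3] N. Fournier and Ph. Laurençot, Existence of self-similar solutions to Smoluchowski's coagulation equation, *Comm. Math. Phys.* 256 (2005), 589–609.

[4] G. Menon and R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, *Comm. Pure Appl. Math.* 57 (2004), 1197–1232.

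[5] B. Niethammer, S. Throm and J. J. L. Velázquez, Self-similar solutions with fat tails for Smoluchowski's coagulation equation with singular kernels, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016), 1223–1257. arXiv:1411.1602.

[6] B. Niethammer and J. J. L. Velázquez, Self-similar solutions with fat tails for a coagulation equation with diagonal kernel, *C. R. Acad. Sci. Paris, Ser. I* 349 (2011), 559–562. arXiv:1103.2868.

[7] B. Niethammer and J. J. L. Velázquez, Self-similar solutions with fat tails for Smoluchowski's coagulation equation with locally bounded kernels, *Comm. Math. Phys.* 318 (2013), 505–532. arXiv:1111.6379.

[8] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[9] S. Throm, Tail behaviour of self-similar profiles with infinite mass for Smoluchowski's coagulation equation, *J. Stat. Phys.* 170 (2018), 1215–1241. arXiv:1703.09192.
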